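\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\def\tr{\mathop{\rm tr}\nolimits}
\def\tev{\,{\rm TeV}}
\def\gev{\,{\rm GeV}}
\def\ev{\,{\rm eV}}
\def\xe{x_{\rm e}}
\def\xo{x_{\rm o}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}

\begin{document}

\title{\boldmath Flavor independent limits on leptogenesis with a TeV scale $W_R^\pm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic upper limits on the baryon asymmetry generated by quasi-degenerate heavy neutrinos in the left-right symmetric model. They follow from the density matrix equations and hold for arbitrary flavor structure, CP phases and mass splittings. Since $W_R^\pm$ exchange destroys the coherence needed for resonant CP violation, the largest asymmetry at small Yukawa couplings scales as $M_{W_R}^6$ rather than $M_{W_R}^4$. In the triplet model with thermally averaged rates, an effective neutrino mass $\tilde m\le0.1\ev$ requires $M_{W_R}>24\tev$, compared with the existing limit of $8.8\tev$ for a favorable flavor structure. For unrestricted Yukawa couplings we obtain $M_{W_R}>10\tev$ and exhibit a solution at $11.4\tev$. We also give a limit that needs no thermal averaging, and one for the doublet model.
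\end{abstract}

\maketitle

The Left-Right Symmetric Model (LRSM) \cite{LR} embeds the Standard Model (SM) in the gauge group
$$SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}.$$
It contains the heavy neutrinos $N$ needed for leptogenesis \cite{FY}, but also a gauge boson $W_R^\pm$ that holds them close to equilibrium. Dhuria, Hati, Rangarajan and Sarkar \cite{DHRS} argued that a $W_R$ of a few TeV excludes leptogenesis, because the reaction $e_R^\pm W_R^\mp\to e_R^\mp W_R^\pm$ is then much faster than the expansion of the Universe. That comparison concerns one lepton flavor, and it does not determine how large an asymmetry can still be produced. In this Letter we bound the asymmetry itself, uniformly in the flavor parameters.

The right-handed leptons of the LRSM form three doublets $(N,e_R)$. In the triplet variant, $\Delta_R:(1,1,3,2)$ breaks $SU(2)_R$ and makes the $N$ Majorana fermions. In the doublet variant, $H_R:(1,1,2,1)$ breaks it, and the $N$ can combine with singlet fermions into pseudo-Dirac pairs. We treat the triplet variant first. The baryon asymmetry has two possible origins:
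\begin{itemize}
\item It is inherited from temperatures of order $M_{W_R}$ or higher, and has to survive the gauge mediated washout \cite{MSS,DHRS}.
\item It is generated at $T\ll M_{W_R}$ by resonant decays \cite{RL} or oscillations \cite{ARS} of quasi-degenerate heavy neutrinos.
\end{itemize}
Our limits concern the second origin. We return to the first at the end.

The existing limits come from Boltzmann equations in which the CP asymmetry is an input. Fr\`ere, Hambye and Vertongen \cite{FHV} found $M_{W_R}>18\tev$ in the one-flavor approximation. When they allowed the asymmetry to lie in a flavor that escapes the gauge washout, this fell to $8.7\tev$. Dev, Lee and Mohapatra \cite{DLM} found $9.9\tev$ for three quasi-degenerate neutrinos, assuming equal decay rates and strong, gauge dominated washout (see Ref.~\cite{review} for a review). These calculations do not follow the coherence between the heavy neutrinos, which is damped by the same $W_R$ reactions. Density matrix equations with a dimension-six operator have been solved numerically in Ref.~\cite{FHW}. An analytic limit based on Boltzmann equations was recently obtained for a different model, with radiative neutrino masses \cite{HL}. We combine the standard density matrix equations \cite{GGK,GL} with estimates of the H-theorem type, which apply to all their solutions at once.

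The relevant interactions are
\begin{align}
{\cal L}={}&\frac{g_R}{\sqrt2}W^-_{R\mu}\left(V_{\alpha I}\,\bar e_{R\alpha}\gamma^\mu N_I+\bar d_R\gamma^\mu u_R\right)\nonumber\\
&-y_{\alpha I}\,\bar l_\alpha\tilde\phi N_I+{\rm h.c.},
\end{align}
where $V$ is unitary and $\phi$ is the SM doublet. The other scalars are taken to be heavy. We divide the $N_I$ into clusters of $n=1$, 2 or 3 quasi-degenerate states. For a cluster of mass $M<M_{W_R}$ let
\begin{equation}
z=\frac MT,\qquad \epsilon=\frac ET,\qquad
\tilde m=\frac{v^2}{M}\sum_{\alpha,I}|y_{\alpha I}|^2,
\end{equation}
with $v=174\gev$ and $I$ running over the cluster. A seesaw without cancellations has $\tilde m$ of order $0.1\ev$ or less.

For each momentum and helicity $h$, write the density matrix of the cluster as $f(1+x)$, with $f=e^{-\epsilon}$ and $x$ Hermitian. Let $\xi_\alpha T$ be the chemical potential of $L_\alpha-B/3$ and $(\chi\xi)_\alpha T^3$ its density. Gauge and Yukawa reactions change this charge by the same unit, so they enter the linearized equations of Refs.~\cite{GGK,GL} in the same way:
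\begin{align}
\frac1f\frac{d(fx)}{dt}&=S-i[\cH,x]-\tfrac12\{K,x\}+\sum_\alpha\xi_\alpha D_\alpha,\label{N}\\
\frac{d(\chi\xi)_\alpha}{dt}&=\langle\tr D_\alpha x-\xi_\alpha\tr P_\alpha\rangle-W_\alpha\xi_\alpha.\label{L}
\end{align}
Here $S=-\dot f/f=Hz^2/\epsilon$, $H$ is the Hubble rate, and the Hamiltonian $\cH$ contains the mass splittings. The brackets stand for $\sum_h\int d^3p\,f/(2\pi T)^3$, summed over clusters. The rate matrices are
\begin{gather}
(P_\alpha)_{IJ}=\Gamma_R^hV^*_{\alpha I}V_{\alpha J}+\gamma_Y^h\,y^*_{\alpha I}y_{\alpha J},\nonumber\\
D_\alpha=\tfrac12(P_\alpha-\bar P_\alpha),\nonumber\\
K=\tfrac12\sum_\alpha(P_\alpha+\bar P_\alpha)=\Gamma_R+A,
\end{gather}
where $\Gamma_R^h,\gamma_Y^h\ge0$, and the bar denotes complex conjugation together with $h\to-h$. By unitarity of $V$, the gauge part of $K$ is the unit matrix times $\Gamma_R=(\Gamma_R^++\Gamma_R^-)/2$. The Yukawa part $A$ is positive semidefinite, and we call its trace $\Gamma_Y$. The arbitrary rates $W_\alpha\ge0$ allow for further flavor diagonal washout, including that of Ref.~\cite{DHRS}.

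Our results are statements about Eqs.~(\ref{N}) and (\ref{L}). These use Boltzmann statistics and massless SM fermions. They omit reactions with two heavy neutrinos, non-resonant CP violation, which is of higher order in the couplings, and coherences between SM lepton flavors \cite{LP}.

The gauge rate can be written in closed form. Put $G_R=g_R^2/(4\sqrt2M_{W_R}^2)$. In the contact limit, the cross sections of Ref.~\cite{FHV} for $Ne_R\to\bar u_Rd_R$, its two crossings and their conjugates add up to $6G_R^2(5s+M^2)/\pi$ after averaging over the spin of $N$. We integrate this over the bath and add the time dilated three-body width $18G_R^2M^6/(192\pi^3E)$. With $\Gamma_0=G_R^2T^5/\pi^3$ the result is
\begin{align}
\Gamma_R&=\frac{\Gamma_0}{\epsilon}\left(\tfrac3{32}z^6+36z^2\epsilon+240\epsilon^2-60z^2\right)\nonumber\\
&\ge\frac{\Gamma_0z^2q}{\epsilon},\qquad q=\tfrac3{32}z^4+36z+180.\label{GR}
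\end{align}
For the Yukawa rate we assume
\begin{equation}
\Gamma_Y\le\frac{\tilde mM}{v^2}\,\frac{M^2+T^2}{8\pi E}=\Gamma_0r_0\frac{z(z^2+1)}{\epsilon}.\label{GY}
\end{equation}
The $M^2$ term is the decay rate. The $T^2$ term is an allowance for thermal scatterings, and it changes our mass limits by about $2\%$ at most.

Sphalerons are taken to decouple at $T_s=131.7\gev$ \cite{DRT}. With $g_*=106.75$,
\begin{align}
\delta_0&\equiv\frac H{\Gamma_0}=3.42\times10^{-5}\varrho^4\frac{T_s^3}{T^3},\nonumber\\
r_0&\equiv\frac{\tilde mT^2}{8\pi v^2\Gamma_0}=3.20\times10^{-3}\hat m\varrho^4\frac{T_s^3}{T^3},\label{d0}
\end{align}
where
$$\varrho=\frac{M_{W_R}}{10\tev}\,\frac{0.65}{g_R},\qquad\hat m=\frac{\tilde m}{0.1\ev}.$$
Mass limits are quoted for $g_R=0.65$ and are proportional to $g_R$.

Chemical equilibrium in the SM plasma \cite{KS} gives $n_B=-c_BT^3\Xi$, where $\Xi=\sum_\alpha\xi_\alpha$. The matrix $\chi$ has eigenvalue $\chi_s$ on $(1,1,1)$ and $1/2$ on the orthogonal plane, with
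\begin{equation}
c_B=\frac{2(77+27\zeta)}{99(11+3\zeta)},\qquad
\chi_s=\frac{869+333\zeta}{198(11+3\zeta)}.
\end{equation}
Here $\zeta=2\langle\phi\rangle^2/T^2$ grows with time, so $\dot\chi\ge0$ and $\chi\ge79/198$. We take $\sqrt\zeta=1.2$ at $T_s$. Then $\chi_s=0.445$, and the ratio of baryon number to entropy is $|Y_B|=3.27\times10^{-3}|\Xi|$. The observed value is $8.7\times10^{-11}$.

Our first result keeps the full momentum and helicity dependence. \emph{Every solution of Eqs.~(\ref{N}) and (\ref{L}) that starts in equilibrium satisfies}
\begin{equation}
|Y_B|\le1.13\times10^{-11}\,\hat m\varrho^6,\label{R1}
\end{equation}
\emph{up to relative corrections of order $S/\Gamma_R$}. These corrections are of order $10^{-7}\varrho^4$.

To prove it, let $\kappa=\tr K/n$ and write $x=x_*+x'$, where the number $x_*$ solves $f^{-1}d(fx_*)/dt=S-\kappa x_*$. To the stated accuracy, $0\le x_*\le S/\Gamma_R$. Since $\tr D_\alpha$ is odd in $h$, $x_*$ drops out of Eq.~(\ref{L}). The matrix $x'$ obeys Eq.~(\ref{N}) with $S$ replaced by $-x_*(K-\kappa)$. Split $x'=\xe+\xo$ into parts even and odd under the bar, and consider the free energy
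$$\cF=\tfrac12\langle\tr x'^2\rangle+\tfrac12\xi^T\chi\xi.$$
The commutator does not contribute to $\dot\cF$, and $\dot\chi\ge0$ can only lower it. Hence
\begin{align}
\dot\cF\le{}&\left\langle-x_*\tr(K-\kappa)\xe-\tr(K-S/2)\xe^2\right\rangle\nonumber\\
&+\Big\langle\frac S2\tr\xo^2-\sum_\alpha\tr P_\alpha(\xo-\xi_\alpha)^2\Big\rangle.\label{Fdot}
\end{align}
The source acts only on $\xe$, which is damped at least at the rate $\Gamma_R$. Completing the square and using $\tr(K-\kappa)^2\le\frac23\Gamma_Y^2$, we bound the first line by
\begin{equation}
\left\langle\frac{S^2\Gamma_Y^2}{6\Gamma_R^3}\right\rangle
\le\frac{H\delta_0r_0^2}{6\pi^2}\,\frac{z(z^2+1)^2\cK_1(z)}{q^3},\label{src}
\end{equation}
where $\cK_j$ are modified Bessel functions. The last fraction peaks near $z=2.7$ and stays below $4.8\times10^{-7}$. A cluster with $n=1$ has no source. We may therefore assume that one cluster has a source and that there are at most two clusters.

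In the second line of Eq.~(\ref{Fdot}), keep only the gauge part of $P_\alpha$. At fixed momentum, write the resulting sum over $\alpha$ and $h$ as $\Gamma_Rt^2$ with $t\ge0$. The triangle inequality gives $(\sum_h\tr\xo^2)^{1/2}\le\sqrt2|\xi|+t$. Maximizing over $t$ bounds the second line by
$$\tfrac12\langle S\rangle|\xi|^2\le\tfrac{198}{79}\langle S\rangle\cF.$$
Since $\langle S\rangle=-d\langle1\rangle/dt$, each cluster contributes at most $2/\pi^2$ to $\int\langle S\rangle dt$. By Gr\"onwall's inequality this term amplifies $\cF$ by at most $\exp[792/(79\pi^2)]<2.8$. As $\delta_0r_0^2\propto T^{-9}$, integration of Eq.~(\ref{src}) gives
$$\frac{\chi_s\Xi^2}{6}\le\cF\le2.8\,\frac{4.8\times10^{-7}}{54\pi^2}\,\delta_0r_0^2$$
at $T_s$. This is Eq.~(\ref{R1}).

Stronger limits, which do not deteriorate at large Yukawa couplings, hold for the reduced equations commonly used in resonant leptogenesis. In these (i) the rates are averaged over momentum and helicity, (ii) the left side of Eq.~(\ref{N}) is dropped \cite{IS,GGK}, and (iii) $\chi$ is replaced by $1/2$ in Eq.~(\ref{L}). Averaged rates and diagonal susceptibilities are also used in Refs.~\cite{FHV,DLM}. Steps (ii) and (iii) do not affect the strong washout solution. After averaging, $\cH$ and $K$ are real and
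\begin{gather}
\delta\equiv\frac S{\Gamma_R}=\delta_0\psi,\qquad
r\equiv\frac{\Gamma_Y}{\Gamma_R}\le r_0\Big(z+\frac1z\Big)\psi,\nonumber\\
\frac1\psi=\frac{3z^4}{32}+180+\Big(36z+\frac{720}z\Big)\frac{\cK_2(z)}{\cK_1(z)}.\label{psi}
\end{gather}
The gauge reaction density divided by $T^3$ is $\gamma=\Gamma_0z^3\cK_1/(\pi^2\psi)$.

Our main result is the following. \emph{For any $V$, $y$ and $\cH$, the solution of the reduced equations with no initial asymmetry satisfies}
\begin{equation}
|\Xi|\le\min\Big\{\tfrac12[\delta],\ \tfrac12[\delta\sqrt r]+\tfrac1{\sqrt2}[\delta r]\Big\}\label{R2}
\end{equation}
\emph{at $T_s$, where $[\,\cdot\,]$ is the maximum over $z$ at that temperature.} For $M\le15T_s$ the derivation is to leading order in $H/\gamma$. At $T_s$ this ratio is below $2\times10^{-4}\varrho^4$ for such masses, and is about $10^{-6}\varrho^4$ near the maxima.

At $z=3,4,5,6$ one has $1/\psi=721,656,664,725$. The three maxima lie in this range and follow from
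\begin{gather*}
\psi\le1/652,\qquad(z+1/z)\psi^3\le1.79\times10^{-8},\\
(z+1/z)\psi^2\le1.21\times10^{-5}.
\end{gather*}
Equation (\ref{R2}) thus gives
\begin{align}
|Y_B|&\le8.6\times10^{-11}\varrho^4,\nonumber\\
|Y_B|&\le4.3\times10^{-13}\hat m^{1/2}\varrho^6+3.1\times10^{-15}\hat m\varrho^8.\label{num}
\end{align}
The resulting mass limits are collected in Table~\ref{tab1}.

\begin{table}[t]
\caption{Lower limits on $M_{W_R}$ in TeV. The first row is the case of Ref.~\cite{FHV} with no gauge washout. There $\tilde m$ refers to a single neutrino. Doubling our $\tilde m$ to account for this lowers the second row by $11\%$ and the third by about $6\%$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\tilde m$ (eV)&$10^{-3}$&$0.1$&$10$&any\\
\hline
Ref.~\cite{FHV}&13&8.8&8.7&8.7\\
Eq.~(\ref{R1})&30&14&6.5&--\\
Eq.~(\ref{num})&35&24&16&10.0
\end{tabular}
\end{ruledtabular}
\end{table}

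The proof begins with an inequality in which $\cH$ does not appear. Measure the rates in Eq.~(\ref{N}) in units of $\Gamma_R$, so that $K=1+A$ and $\tr A=r$. Now let $\xe$ and $\xo$ be the real symmetric and imaginary antisymmetric parts of $x$ itself. They obey
\begin{align}
\tfrac12\{K,\xe\}+i[\cH,\xo]&=\delta,\label{E}\\
\tfrac12\{K,\xo\}+i[\cH,\xe]&=\textstyle\sum_\alpha\xi_\alpha D_\alpha.\label{O}
\end{align}
The matrix $\xo$ has complex conjugate eigenvectors $|\pm\rangle$ with eigenvalues $\lambda_\pm=\pm\omega$, $\omega\ge0$. For $n=3$ it also has a real eigenvector $|0\rangle$ with $\lambda_0=0$.

Separate the diagonal elements of $P_\alpha$ into gauge and Yukawa parts,
$$p_{\alpha i}=\langle i|P_\alpha|i\rangle=g_{\alpha i}+a_{\alpha i}.$$
Unitarity gives $\sum_\alpha g_{\alpha i}=1$ and $\sum_ig_{\alpha i}\le1$, with equality for $n=3$. We absorb $W_\alpha/\gamma$ into $p_{\alpha0}$. For $n=2$ the remaining neutrino has $D_\alpha=0$ and only washes out, so we absorb its effect into $p_{\alpha0}$ as well. Equation (\ref{L}) becomes
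\begin{equation}
\dot\xi_\alpha=2\gamma\Big(\omega(p_{\alpha+}-p_{\alpha-})-\xi_\alpha\sum_ip_{\alpha i}\Big).\label{xi}
\end{equation}

Tracing Eq.~(\ref{E}) with $\xe$ and Eq.~(\ref{O}) with $\xo$, and adding, gives
\begin{align}
J&\equiv\omega\sum_\alpha\big(p_{\alpha+}(\omega-\xi_\alpha)+p_{\alpha-}(\omega+\xi_\alpha)\big)\nonumber\\
&=\delta\tr\xe-\tr K\xe^2.
\end{align}
The matrix $C=\delta\sum_i|i\rangle\langle i|/K_{ii}$ commutes with $\xo$, so Eq.~(\ref{E}) also implies ${\rm Re}\tr CK\xe=\delta\tr C$. Therefore
$$J={\rm Re}\tr(\delta K^{-1}+C)K\xe-\tr K\xe^2-\delta\tr C.$$
Completing the square in $\xe$ yields
\begin{equation}
J\le\frac{\delta^2}4\Lambda,\qquad\Lambda=\tr K^{-1}-\sum_i\frac1{K_{ii}}.\label{master}
\end{equation}

Next we bound $\Lambda$. From $K^{-1}\le1-A+A^2$ and $1/K_{ii}\ge1-A_{ii}$ we get $\Lambda\le r^2$. For finer estimates define
\begin{gather*}
u=\sum_\alpha\max(a_{\alpha+},a_{\alpha-}),\quad
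w=\sum_\alpha\min(a_{\alpha+},a_{\alpha-}),\\
\ell=\sum_\alpha\min(a_{\alpha0},\,a_{\alpha+}+a_{\alpha-}).
\end{gather*}
Let $K_\perp$ be the block of $K$ on $|\pm\rangle$. Its diagonal entries equal $k=1+(u+w)/2$. Its off-diagonal entry has modulus $c\le\sqrt{uw}$, by the Cauchy--Schwarz inequality. Write $\Lambda=\Lambda_\perp+\Lambda_0$, where
$$\Lambda_\perp=\tr K_\perp^{-1}-\frac2k=\frac{2c^2}{k(k^2-c^2)}$$
and $\Lambda_0=0$ for $n=2$. We claim that
\begin{align}
\Lambda_\perp&\le2w\min\Big\{r,\ \frac1{2k},\ \frac1{3+2w},\ \frac8{27}\Big\},\label{Lp}\\
\Lambda_0&\le\min\Big\{\frac\ell{1+\ell},\ 2r\ell\Big\}.\label{L0}
\end{align}

For Eq.~(\ref{Lp}), put $d=(u-w)/2$, so that $k=1+w+d$. Then $\Lambda_\perp\le2w/Z$ with
$$Z=\frac{k(k^2-uw)}u=2k+\frac ku(1-d)^2.$$
These two forms show that $Z\ge1/u\ge1/r$ and $Z\ge2k$. If $d\le1$, then $k\ge u$ and $Z\ge2k+(1-d)^2\ge3+2w$. If $d\ge1$, already $2k>3+2w$. Finally, $Z\ge(1+u/2)^3/u\ge27/8$ for $u\le2$, while $Z\ge2k\ge4$ for $u\ge2$.

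For Eq.~(\ref{L0}), use a real basis, let ${\bf b}=K_{\perp0}$, and put ${\bf t}=K_\perp^{-1}{\bf b}$. Block inversion gives
$$\Lambda_0=\frac{1+|{\bf t}|^2}{K_{00}-{\bf b}\cdot{\bf t}}-\frac1{K_{00}}.$$
This vanishes if ${\bf t}=0$. Otherwise it is unchanged when $K$ is restricted to the plane of $|0\rangle$ and ${\bf t}$. Let $\theta$ be the trace and $\beta$ the off-diagonal entry of $A$ in that plane. The product $\Pi$ of the two diagonal entries of $K$ is at least $1+\theta+\beta^2$, so
$$\Lambda_0=\frac{(2+\theta)\beta^2}{\Pi(\Pi-\beta^2)}
\le\frac{2+\theta}{1+\theta}\,\frac{\beta^2}{1+\theta+\beta^2}.$$
Each flavor contributes a positive semidefinite $2\times2$ block to $A$. Let $\ell'\le\ell$ be the sum of the smaller diagonal entries of these blocks. Cauchy--Schwarz gives $\beta^2\le\ell'(\theta-\ell')$, and hence
$$\Lambda_0\le\frac{\ell'}{1+\ell'}\,\frac{2+\theta}{1+\theta}\,\frac{\theta-\ell'}{1+\theta-\ell'}.$$
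The product of the last two fractions is at most $\min(1,2r)$, which proves Eq.~(\ref{L0}).

For $n=2$ these estimates give a maximum principle. If $\omega>\max_\alpha|\xi_\alpha|$, then $J>0$ and $J\ge2w\omega^2$. Equations (\ref{master}) and (\ref{Lp}) then force $w>0$ and $\omega^2\le\frac14\delta^2\min(8/27,r)$. By Eq.~(\ref{xi}), $|\xi_\alpha|$ can grow only while it is smaller than $\omega$. It follows that, for weak or strong washout,
\begin{equation}
\omega,\ |\xi_\alpha|\le\Omega\equiv\sup_{t'\le t}\frac\delta2\sqrt{\min(8/27,\,r)}.\label{max}
\end{equation}
By Eqs.~(\ref{d0}) and (\ref{psi}), the values of $\delta$ and $\delta\sqrt r$ at earlier times do not exceed $[\delta]$ and $[\delta\sqrt r]$.

Suppose now that $M\le15T_s$, so that $\gamma\gg H$ at $T_s$. Call a flavor balanced if the right side of Eq.~(\ref{xi}) vanishes. To leading order in $H/\gamma$, each flavor either is balanced or has weights $p_{\alpha i}$ so small that it drops out of $J$ and $\Lambda$. By unitarity, the latter can happen only for $n=2$, and only for one flavor. For a balanced flavor put $m_\alpha=\xi_\alpha/\omega\in[-1,1]$ (if $\omega=0$, its $\xi_\alpha$ vanishes). The balance condition is
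\begin{equation}
p_{\alpha+}(1-m_\alpha)=p_{\alpha0}m_\alpha+p_{\alpha-}(1+m_\alpha).\label{bal}
\end{equation}
It allows us to write $J=\omega^2\cB$ with
\begin{align}
\cB=\sum_\alpha\big\{&p_{\alpha+}(1-m_\alpha)(1-\eta_\alpha)+p_{\alpha0}m_\alpha\eta_\alpha\nonumber\\
&+p_{\alpha-}(1+m_\alpha)(1+\eta_\alpha)\big\}\label{B}
\end{align}
for arbitrary numbers $\eta_\alpha$. Complex conjugation of the couplings, with $\cH$ fixed, or reversal of the sign of $\cH$, reverses all $\xi_\alpha$. It thus suffices to bound $\Xi$ from above.

Take $n=2$ and let $m$ be the smallest $m_\alpha$. If $m\ge0$, the choice $\eta_\alpha=1$ gives $\cB\ge2(1+m)(1+w)$. If $m<0$, the choice $\eta_\alpha=m_\alpha$ gives $\cB\ge(1+m)^2+2w$. In both cases $\cB\ge(1+m)^2(1+w)$. The largest and smallest balanced $\xi_\alpha$ therefore add up to at most
$$\omega(1+m)\le\frac\delta2\sqrt{\frac{\Lambda}{1+w}}\le\delta\min\Big(0.225,\ \frac r2\Big),$$
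where we used $(1+w)(3+2w)\ge(\sqrt2+\sqrt3)^2w$. The remaining flavor is bounded by Eq.~(\ref{max}). Since $0.225+\sqrt{2/27}<1/2$, Eq.~(\ref{R2}) follows.

For $n=3$ order the flavors so that $m_1\ge m_2\ge m_3$, and let $\mu=\sum_\alpha m_\alpha\ge0$. Equation (\ref{master}) gives
\begin{equation}
\Xi^2\le\frac{\delta^2}4\,\frac{\mu^2\Lambda}{\cB}.\label{X3}
\end{equation}
We always choose $m_\alpha\eta_\alpha\ge0$, so $\cB$ is at least the sum of its gauge and Yukawa parts, $\cB_g+\cB_a$. The matrix $g_{\alpha i}$ is doubly stochastic. By Birkhoff's theorem, $\cB_g$ is at least its smallest value over the six assignments of the flavors to the states $+,0,-$. In each assignment, the $m_\alpha$ placed in $0$ and $-$ add up to at least $\mu-1$. For $\eta_\alpha=m_\alpha$ we obtain
\begin{equation}
\cB_g\ge\mu^2/2,\qquad\cB_a\ge\max(\ell/2,\,2w).\label{quad}
\end{equation}
Hence $\Xi^2\le\delta^2r^2/2$, which implies the second bound in Eq.~(\ref{R2}).

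The first bound requires $\mu^2\Lambda\le\cB$. For $t,c_0\ge0$ one has
$$\frac{\mu^2t}{1+t}\le c_0t+(\mu-\sqrt{c_0})_+^2,$$
where the subscript denotes the positive part. Apply this with $t=\ell$ and $t=2w/3$. By Eqs.~(\ref{Lp}) and (\ref{L0}), whenever $\cB_a\ge c_1\ell+c_2w$ it is enough that
\begin{equation}
(\mu-\sqrt{c_1})_+^2+(\mu-\sqrt{3c_2/2})_+^2\le\cB_g.\label{test}
\end{equation}
For $\mu\le1$ this follows from Eq.~(\ref{quad}) with $c_1=1/4$ and $c_2=1$.

\begin{table}[t]
\caption{Lower bounds from Eq.~(\ref{B}) for $n=3$ and $\mu>1$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_3$&$\eta_\alpha$&$\cB_g\ge$&$c_1$&$c_2$\\
\hline
$[\frac15,1]$&$1$&$\mu+1+m_3$&$m_3$&$2+2m_3$\\
$[0,\frac15]$&$\frac{1+m_\alpha}2$&$\frac{3\mu-1+m_3}2$&$\frac7{16}$&$1+3m_3$\\
$<0$&$(1,1,0)$&$\mu$&$\frac{\mu-1}2$&$1$
\end{tabular}
\end{ruledtabular}
\end{table}

For $1<\mu\le2+m_3$ we use Table~\ref{tab2}. In the first row, the coefficients of $p_{\alpha+},p_{\alpha0},p_{\alpha-}$ in Eq.~(\ref{B}) are $0$, $m_\alpha$ and $2+2m_\alpha$. In the second row they are
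$$\frac{(1-m_\alpha)^2}2,\quad\frac{m_\alpha(1+m_\alpha)}2,\quad\frac{(1+m_\alpha)(3+m_\alpha)}2.$$
The first two of these add up to at least $7/16$, and the third exceeds the first by $1+3m_\alpha$. The last two are at least $(3m_\alpha-1)/2$ and $3/2+2m_\alpha$. In the third row, $m_2\ge\mu-1$ and $1+m_3\ge\mu-1$ give
\begin{equation}
\cB_a\ge\max\big((\mu-1)\ell,\,2w\big),\label{row3}
\end{equation}
and the table uses the mean of these two bounds.

The left side of Eq.~(\ref{test}) is convex in $(\mu,c_1,c_2)$ and the table entries are affine in $(\mu,m_3)$, so only the corners of each region need checking. At $\mu=1$ the left side is at most 1 and the right side at least 1. At the other corners $(\mu,m_3)$, rounding the left side upward, we find:
\begin{itemize}
\item First row: $4.31<5$ at $(3,1)$, and $3.17<3.4$ at $(2.2,0.2)$.
\item Second row: $2.80<2.9$ at $(2.2,0.2)$, and $2.40<2.5$ at $(2,0)$.
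\item Third row, restricted to $\mu\le1.8$: $1.70<1.8$ at $\mu=1.8$.
\end{itemize}

There remains $m_3<0$ with $1.8\le\mu<2$. For $\alpha=1,2$, Eq.~(\ref{bal}) gives $p_{\alpha+}(1-m_2)\ge m_2(1-g_{\alpha+})$. Summing over these two flavors,
$$2k\ge1+\sum_\alpha p_{\alpha+}\ge\frac1{1-m_2}\ge\frac1{2-\mu}.$$
Equations (\ref{Lp}) and (\ref{row3}) then imply $\Lambda_\perp\le(2-\mu)\cB_a$, so
$$\cB_a-\mu^2\Lambda_\perp\ge(\mu-1)^2(\mu^2-\mu-1)\ell\ge0.44(\mu-1)^2\ell.$$
It now suffices that $(\mu-0.66(\mu-1))^2\le\mu$. This holds at both endpoints and hence throughout. Thus $\mu^2\Lambda\le\cB$ in all cases, and Eq.~(\ref{X3}) gives $\Xi\le\delta/2$.

For $M>15T_s$ we do not assume balance. For $n=3$, Eq.~(\ref{xi}) implies
\begin{equation}
\frac1{4\gamma}\frac{d|\xi|^2}{dt}=J-\sum_{\alpha,i}p_{\alpha i}(\lambda_i-\xi_\alpha)^2.\label{energy}
\end{equation}
The gauge part of the sum is at least $(|\xi|-\sqrt2\omega)^2$. The Yukawa part is at least $b\,\omega^2$, where $b=\max(\ell/2,2w)$. With $\nu=\min(7/3,5r)$, our estimates give both $\Lambda\le\nu b$ and $\Lambda\le\nu$. Hence $|\xi|$ can grow only while $\omega$ and $|\xi|-\sqrt2\omega$ are both below $\delta\sqrt\nu/2$. Using $|\Xi|\le\sqrt3|\xi|$, we get
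$$|\Xi|\le\sup_{t'\le t}\ \delta\min(3.2,\ 4.7\sqrt r).$$
For $n=2$ the same bound follows from $|\Xi|\le3\Omega$. Equation (\ref{psi}) gives $z^3\psi<0.65$ and $z^9(z+1/z)\psi^3<3.5$, with maxima near $z=12$ and $z=14$. For $M>15T_s$ and all $T\ge T_s$ it follows that $\delta<0.13[\delta]$ and $\delta\sqrt r<0.072[\delta\sqrt r]$. Since $3.2\times0.13$ and $4.7\times0.072$ are both below $1/2$, the proof of Eq.~(\ref{R2}) is complete.

Both bounds in Eq.~(\ref{R2}) are nearly attained. Our examples use two known ideas, a weakly coupled flavor that stores the asymmetry \cite{tau} and an approximate symmetry that reduces the washout \cite{BHJ}. Let the partner of $e_R$ be heavy enough to have left the plasma, and neglect $W_\alpha$. In the mass basis of the remaining pair, let $|\pm\rangle=(1,\pm i)/\sqrt2$ be the partners of $\mu_R$ and $\tau_R$. Take $\cH=\Delta\sigma_3/2$, and choose the Yukawa phases so that $K=k+c\sigma_1$. With all flavors balanced and a suitable sign of $\Delta$, Eqs.~(\ref{E}) and (\ref{O}) give
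\begin{equation}
\omega=\frac{\delta\,c\,|\Delta|}{k\Delta^2+(k^2-c^2)\cB/2}.
\end{equation}
At the optimal splitting, Eq.~(\ref{master}) is an equality.

First take $a_{\tau+}=a_{\tau-}=c=3/2$ and $H/\gamma\ll a_{e+}\ll1$, with the other $a_{\alpha i}$ zero. Then $(m_e,m_\mu,m_\tau)=(1,1,-1/4)$, $\cB=15/4$ and $\Lambda=9/20$, so $\Xi=0.303\,\delta$. For $M\simeq570\gev$ this gives the observed asymmetry at $M_{W_R}=11.4\tev$.

Next let only the electron flavor have Yukawa couplings, with $H/\gamma\ll a_{e-}\ll a_{e+}\simeq r\ll1$. Then $\cB\simeq4w$, $\Lambda\simeq2rw$ and $\Xi\simeq\omega\simeq\delta\sqrt{r/8}$. This is within a factor $\sqrt2$ of Eq.~(\ref{R2}), or $6\%$ in $M_{W_R}$. Neither example is fitted to the light neutrino masses. They show how little the limits can be raised without such input.

The maximum principle also covers the doublet variant with three pseudo-Dirac pairs of distinct masses. Each Majorana state is then half singlet, so $K=\Gamma_R/2+A$, and $\delta$ and $r$ are doubled. The proof of Eq.~(\ref{max}) used only that the gauge part of $K$ is proportional to the unit matrix, and it applies to each pair separately. Hence
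\begin{equation}
|\Xi|\le\min\big\{\sqrt{8/3}\,[\delta],\ 3\sqrt2\,[\delta\sqrt r]\big\},
\end{equation}
with the largest of the three values of $\tilde m$. Within the reduced equations this requires $M_{W_R}>7.4\tev$ for any Yukawa couplings, and $M_{W_R}>17\,\hat m^{-1/12}\tev$. By contrast, the Boltzmann analysis of Ref.~\cite{BDM} found only weak constraints on $M_{W_R}$ in an inverse seesaw model.

Finally, consider an inherited asymmetry in the triplet variant. By linearity it evolves separately, with $\delta=0$ and hence $J\le0$. Add the contributions of all clusters to Eq.~(\ref{energy}). The three heavy states together have doubly stochastic weights $g_{\alpha i}$ and $\sum_i\lambda_i=0$, so Cauchy--Schwarz gives
\begin{equation}
\frac{d|\xi|^2}{dt}\le-\frac43\gamma_{\min}\,\Xi^2,
\end{equation}
where $\gamma_{\min}$ is the smallest $\gamma$ among the clusters. As long as $\gamma_{\min}\gg H$, no flavor structure admits a stationary asymmetry that carries baryon number. This extends the washout argument of Ref.~\cite{DHRS} to three flavors. It does not exclude every high-scale scenario, because a traceless flavor charge may be nearly conserved, and a very heavy neutrino has a small $\gamma$.

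In summary, we have bounded resonant and oscillation leptogenesis in the LRSM with no assumption on flavor structure, CP phases or the size of the splittings within a cluster. For $g_R=0.65$ the observed asymmetry requires
\begin{itemize}
\item in the triplet variant with $\tilde m\le0.1\ev$, $M_{W_R}>24\tev$ from the reduced equations, and $M_{W_R}>14\tev$ with the full momentum, helicity and spectator dependence;
\item in the triplet variant with arbitrary Yukawa couplings, $M_{W_R}>10\tev$ from the reduced equations, whose true threshold is at most $11.4\tev$;
\item in the doublet variant with distinct pseudo-Dirac pairs, $M_{W_R}>7.4\tev$ from the reduced equations.
\end{itemize}
The second limit is numerically close to that of Ref.~\cite{DLM}, but it needs none of the assumptions made there on the spectrum, the decay rates or the washout. We have not established it beyond the reduced equations. A $W_R$ found below these masses would point to another origin of the asymmetry, such as non-thermal production \cite{HL}, decays of additional scalars \cite{GM}, or baryogenesis after sphaleron decoupling.

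\end{document}
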